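\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\def\KK{\mathcal{K}}
\def\UU{\mathcal{U}}
\def\BB{\mathcal{B}}
\def\eps{\varepsilon}
\def\bt{\mathbf{t}}

\begin{document}

\title[Reciprocity for arbitrary twist]{Gribov--Lipatov reciprocity for arbitrary twist and the large spin limit of the asymptotic Bethe equations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study the asymptotic Bethe equations of the $\mathfrak{sl}(2)$ sector of planar $\mathcal N=4$ super Yang--Mills theory when the twist $L$ is fixed and the spin $S$ tends to infinity. For every $L\ge 2$ and at every loop order, we prove that the anomalous dimension of the ground state has a complete asymptotic expansion, and that this expansion obeys the generalized Gribov--Lipatov reciprocity to all orders in $1/S$. The same holds for every parity-invariant state with fixed hole numbers. As an application we prove that the coefficient of $\log S$ does not depend on the twist and is given by the Beisert--Eden--Staudacher equation.
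\end{abstract}

\maketitle

\section{Introduction}

Anomalous dimensions of operators of large spin $S$ in a gauge theory grow like $\log S$, and the corrections to this law have an unexpected structure: the odd powers of $1/S$ are determined by the even ones. In planar $\mathcal N=4$ super Yang--Mills theory both phenomena can be stated as properties of an explicit system of equations. We begin by describing this system.

Let $L\ge 2$ be an integer (the \emph{twist}), let $S$ be an even positive integer (the \emph{spin}), and let $g$ be the coupling constant. Put
\[
x(u)=\frac u2\Bigl(1+\sqrt{1-4g^2/u^2}\Bigr),\quad x^{\pm}=x\Bigl(u\pm\frac i2\Bigr),\quad
q_{n+1}(u)=\frac in\Bigl(\frac1{(x^+)^{n}}-\frac1{(x^-)^{n}}\Bigr).
\]
The \emph{asymptotic Bethe equations} \cite{BS,BES} for the unknowns $u_1,\dots,u_S$ are
\begin{equation}\label{bethe}
\Bigl(\frac{x_j^+}{x_j^-}\Bigr)^L=\prod_{l\ne j}\frac{x_j^--x_l^+}{x_j^+-x_l^-}\cdot
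\frac{1-g^2/(x_j^+x_l^-)}{1-g^2/(x_j^-x_l^+)}\,e^{2i\theta(u_j,u_l)},\qquad 1\le j\le S.
\end{equation}
The dressing phase $\theta$ is expressed through the Bessel functions $J_n$ by
\[
\theta(u,v)=2\sum_{n,m\ge1}nm\,\sin\frac{\pi(m-n)}2\;I_{nm}\,g^{n+m}q_{n+1}(u)\,q_{m+1}(v),
\]
\[
I_{nm}=\int_0^\infty\frac{J_n(2gt)J_m(2gt)}{t(e^t-1)}\,dt,
\]
and the \emph{anomalous dimension} of a solution is
\[
\gamma=2g^2\sum_{j=1}^Sq_2(u_j)=\sum_{\ell\ge1}\gamma_{2\ell}(S)\,g^{2\ell}.
\]

The solutions that we consider are labelled as follows. Fix a set $\KK\subset\mathbb Z+\frac{L-1}2$ of $L-2$ \emph{hole numbers} with $\KK=-\KK$. For large $S$, let $n_1<\dots<n_S$ be the elements of $\mathbb Z+\frac{L-1}{2}$ that have absolute value at most $\frac{S+L-3}2$ and do not belong to $\KK$. At $g=0$ the logarithmic form of (\ref{bethe}),
\begin{equation}\label{oneloop}
2\sum_{l=1}^S\arctan(u_j-u_l)+2L\arctan 2u_j=2\pi n_j,\qquad 1\le j\le S,
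\end{equation}
has exactly one real solution. This solution is non-degenerate and invariant under $u\mapsto-u$ (see Lemma \ref{l41}). It therefore extends uniquely to a solution of (\ref{bethe}) in power series in $g^2$, and $\gamma$ will always refer to this extension. The choice $\KK=\{-\frac{L-3}2,\dots,\frac{L-3}2\}$ gives the solution known as the \emph{ground state} \cite{ES,FRS}.

In the two simplest cases the first coefficient is a harmonic number:
\begin{equation}\label{harm}
\gamma_2(S)=8\sum_{k=1}^{S}\frac1k\quad(L=2),\qquad\qquad \gamma_2(S)=8\sum_{k=1}^{S/2}\frac1k\quad(L=3).
\end{equation}
For these twists several further coefficients are known in terms of nested harmonic sums. Some were derived from the equations \cite{KRZ}, and others were reconstructed from their values \cite{KLRSV,MV}. No such formulae are known for $L\ge4$.

Eden and Staudacher \cite{ES} replaced the roots $u_j$ by a continuous density and concluded that $\gamma\sim f(g)\log S$, with a function $f$ independent of $L$. Logarithmic scaling was also studied by Belitsky, Gorsky and Korchemsky \cite{BGK}. With the dressing phase included, $f$ is determined by the equation of Beisert, Eden and Staudacher \cite{BES}:
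\begin{equation}\label{bes}
\sigma(t)=\frac t{e^t-1}\Bigl(K(2gt,0)-4g^2\int_0^\infty K(2gt,2gt')\sigma(t')\,dt'\Bigr),\qquad f(g)=16g^2\sigma(0).
\end{equation}
Here $K=K_0+K_1+K_d$, where
\[
K_0(t,t')=\frac2{tt'}\sum_{n\ \mathrm{odd}}nJ_n(t)J_n(t'),\qquad K_1(t,t')=\frac2{tt'}\sum_{n\ \mathrm{even}}nJ_n(t)J_n(t')
\]
(sums over $n\ge1$), and
\[
K_d(t,t')=8g^2\int_0^\infty K_1(t,2gs)\,\frac s{e^s-1}\,K_0(2gs,t')\,ds.
\]
Iteration of (\ref{bes}) gives
\[
f(g)=8g^2-\frac83\pi^2g^4+\frac{88}{45}\pi^4g^6-16\Bigl(\frac{73}{630}\pi^6+4\zeta(3)^2\Bigr)g^8+\cdots.
\]
The constant term that follows $f(g)\log S$ was found in \cite{FZ,FGR}. These derivations are formal, in the sense that the neglected terms are not estimated.

The relations between the power corrections were discovered by Moch, Vermaseren and Vogt \cite{MVV} in three-loop QCD. Basso and Korchemsky \cite{BK}, and Dokshitzer and Marchesini \cite{DM}, turned them into an all-order principle, now called the \emph{generalized Gribov--Lipatov reciprocity}. In the present setting it predicts that $\gamma$, written in terms of the corrected conformal spin
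\begin{equation}\label{N}
N=S+\frac{L-1+\gamma}2,
\end{equation}
has an expansion containing even powers only:
\begin{equation}\label{rec}
\gamma\sim F_0(g,\log N)+\frac{F_1(g,\log N)}{N^2}+\frac{F_2(g,\log N)}{N^4}+\cdots.
\end{equation}
(The variable $N^2-\frac14$ is often used in place of $N^2$, which gives an equivalent statement.)

For $L=2$ and $L=3$, property (\ref{rec}) was checked through four loops from the explicit harmonic sums \cite{BF,BDM}. At higher orders it has served as an assumption in reconstructing these sums \cite{MV}; see \cite{BFM} for a survey. Alday, Bissi and {\L}ukowski \cite{ABL} gave an argument from crossing symmetry for operators of leading twist. For arbitrary $L$ and all loop orders, the strongest result we know is that of Fioravanti, Infusino and Rossi \cite{FIR}. They obtained reciprocity for the terms of order $S^{-1}(\log S)^{-n}$, that is, for the first power correction, by a formal analysis of integral equations.

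Our aim is to prove (\ref{rec}) for every $L\ge2$ and every $\KK$ as above, at every loop order and to all orders in $1/N$ (Theorem \ref{t51}). We also determine the leading term (Theorem \ref{t52}):
\[
F_0(g,\lambda)=f(g)(\lambda+\gamma_E)+B_L(g)+O(\lambda^{-2}).
\]
Here $f$ is given by (\ref{bes}), $\gamma_E$ is Euler's constant, $B_L$ is explicit, and the remainder is a convergent series in $g$ and $1/\lambda$. In particular, $\gamma_{2\ell}(S)/\log S$ tends to the coefficient of $g^{2\ell}$ in $f(g)$, whatever the twist.

All these statements concern the equations (\ref{bethe}), order by order in $g$. We do not treat a fixed non-zero coupling, nor the wrapping corrections, which are expected to modify the gauge theory answer from order $g^{2L+4}$ onwards \cite{KLRSV}.

The proof uses a functional form of (\ref{bethe}) of the kind introduced by Belitsky \cite{Be}. The idea that one of its terms dominates at large spin comes from \cite{BGK} and was developed in \cite{BKP,BB}. We combine it with two further ingredients. The first is the convergence of the perturbation series for $|g|<(\log S)^{-2}$, which lets us work with real roots. The second is a finite telescoping identity that recovers the Baxter polynomial from a continued fraction with an arbitrarily small error. Together they lead to a closed system in which the spin occurs only through $\log N$ and $N^{-2}$.

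\section{Identities for Baxter polynomials}

Throughout the paper $|g|\le1/16$ and $z=\frac12-iu$. The functions
\[
X(z)=\frac z2\Bigl(1+\sqrt{1+4g^2/z^2}\Bigr),\qquad y(z)=y(z;g)=\frac g{X(z)}
\]
are odd and holomorphic for $|z|>2|g|$, where $|y(z)|\le2|g|/|z|$. Both $X(z)/z$ and $y(z;g)$ depend only on $g/z$. For $n\ge1$ and $\operatorname{Re}z>2|g|$ we have the classical Laplace transforms \cite[Ch.~13]{Wa}
\begin{equation}\label{laplace}
y(z)^n=n\int_0^\infty e^{-zt}J_n(2gt)\frac{dt}t,\qquad \log\frac{X(z)}z=\int_0^\infty e^{-zt}\bigl(1-J_0(2gt)\bigr)\frac{dt}t.
\end{equation}
Conversely, on a circle of radius greater than $2|g|$,
\begin{equation}\label{inverse}
\frac1{2\pi i}\oint y(z)^ne^{zt}\,dz=\frac{nJ_n(2gt)}t,\qquad \frac1{2\pi i}\oint y(z)^n\,dz=g\,\delta_{n1}.
\end{equation}
The inequality $|J_n(2gt)|\le(|g|t)^ne^{2|g|t}/n!$ implies $I_{nm}\ll(4|g|)^{n+m}$.

Let $u_1,\dots,u_S$ be complex numbers with $u_{S+1-j}=-u_j$. We call such a family \emph{symmetric}. Suppose that the points $z_j=\frac12-iu_j$ satisfy $|z_j|\ge\frac14$. Define
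\begin{equation}\label{mub}
\mu_n=\sum_{j=1}^Sy(z_j)^n,\qquad
b_n=\begin{cases}2\mu_n&\text{if $n$ is odd},\\[2pt] 2\mu_n+8n\sum_{m\ \mathrm{odd}}I_{nm}\mu_m&\text{if $n$ is even},\end{cases}
\end{equation}
\begin{equation}\label{aA}
a(z)=L\log\frac{X(z)}z+\sum_{n\ge1}\frac{b_n}n\,y(z)^n,\qquad A(z)=z^Le^{a(z)}.
\end{equation}
Since
\begin{equation}\label{mubound}
\mu_n,\ b_n\ll(8|g|)^n\sum_{j=1}^S\frac1{|z_j|},
\end{equation}
the function $a$ is holomorphic for $|z|>4|g|$ and vanishes at infinity. The \emph{Baxter polynomial} $Q(z)=\prod_j(z-z_j)$ satisfies $Q(1-z)=Q(z)$. By Cauchy's formula,
\begin{equation}\label{mucont}
\mu_n=\frac1{2\pi i}\oint y(z)^n\,\frac{Q'}{Q}(1-z)\,dz
\end{equation}
on any circle about $0$ of radius between $2|g|$ and $\frac14$. Finally, the \emph{counting function} is
\begin{equation}\label{Z}
Z(u)=2\sum_{l=1}^S\arctan(u-u_l)+2L\arctan2u+i\bigl(a(z)-a(1-z)\bigr).
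\end{equation}

\begin{lemma}\label{l21}
For a symmetric family we have $\gamma=4g\mu_1$, and the equations \eqref{bethe} say that the relation
\begin{equation}\label{bax}
A(z)Q(z+1)+(-1)^LA(1-z)Q(z-1)=0
\end{equation}
holds at $z=z_1,\dots,z_S$. Moreover, \eqref{bax} holds whenever $Z(u)\in2\pi\bigl(\mathbb Z+\frac{L-1}2\bigr)$.
\end{lemma}

\begin{proof}
Write $y=y(z)$ and $\tilde y=y(1-z)$. Then $x^+=iX(z)$ and $x^-=-iX(1-z)$, so that
\[
\frac{g^2}{x_j^+x_l^-}=y_j\tilde y_l,\qquad g^nq_{n+1}=\frac{i^{1-n}}n\bigl(y^n-(-1)^n\tilde y^n\bigr).
\]
By symmetry $\sum_l\tilde y_l^{\,n}=\mu_n$. Hence $\gamma=4g\mu_1$ and
\[
2i\sum_{l}\theta(u_j,u_l)=-8\sum_{n\ \mathrm{even}}\ \sum_{m\ \mathrm{odd}}I_{nm}\mu_m\,(y_j^n-\tilde y_j^{\,n}).
\]
Next, $u_j-u_l\pm i=(x_j^\pm-x_l^\mp)\bigl(1-g^2/(x_j^\pm x_l^\mp)\bigr)$. Therefore the right-hand side of (\ref{bethe}) equals
\[
\prod_{l\ne j}\frac{u_j-u_l-i}{u_j-u_l+i}\Bigl(\frac{1-y_j\tilde y_l}{1-\tilde y_jy_l}\Bigr)^2e^{2i\theta(u_j,u_l)}
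=-\frac{Q(z_j-1)}{Q(z_j+1)}\exp\Bigl(-\sum_{n\ge1}\frac{b_n}n(y_j^n-\tilde y_j^{\,n})\Bigr).
\]
The left-hand side equals $(-1)^L(X(z_j)/X(1-z_j))^L$, and we obtain (\ref{bax}). The last assertion follows from
\[
e^{iZ(u)}=\frac{A(1-z)Q(z-1)}{A(z)Q(z+1)},
\]
which holds because $S$ is even.
\end{proof}

The next lemma is the source of reciprocity. In it the spin appears explicitly only in the term $N^2$.

\begin{lemma}\label{l22}
Let $g$ and a symmetric family $(u_j)$ be real, with $Z(u_j)=2\pi n_j$ for all $j$. Let $\delta_k=-\delta_{-k}$, $k\in\KK$, be real numbers with $Z(\delta_k)=2\pi k$. Put
\[
h_k=\frac12-i\delta_k,\qquad H(z)=\prod_{k\in\KK}(z-h_k),\qquad \varphi(z)=\frac{A(z)Q(z+1)}{H(z)Q(z)}.
\]
Write the Laurent series of $\varphi$ in $4|g|<|z|<\frac12$ as $\tau(z)+\varphi_+(z)$, where $\tau$ collects the negative powers. Then
\begin{align}
\varphi(z)+\varphi(1-z)&=N^2+W(z),& W(z)&:=2\bigl(z-\tfrac12\bigr)^2+c+\tau(z)+\tau(1-z),\label{sum}\\
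\varphi(z)\,\varphi(-z)&=\Pi(z),& \Pi(z)&:=\frac{A(z)A(-z)}{H(z)H(-z)},\label{prod}
\end{align}
where $N$ is given by \eqref{N} and
\begin{equation}\label{c}
c=\frac{L-1}4+g^2(2L+b_2)-\sum_{k\in\KK}\delta_k^2.
\end{equation}
\end{lemma}

\begin{proof}
Identity (\ref{prod}) follows from $Q(1-z)=Q(z)$. As $H(1-z)=(-1)^LH(z)$, we also have
\begin{equation}\label{sum2}
\varphi(z)+\varphi(1-z)=\frac{A(z)Q(z+1)+(-1)^LA(1-z)Q(z-1)}{H(z)Q(z)}.
\end{equation}
The zeros of $HQ$ are simple, because $Z$ takes distinct values at them. By Lemma~\ref{l21} they are zeros of the numerator. Hence $\varphi(z)+\varphi(1-z)-\tau(z)-\tau(1-z)$ extends to an entire function, and it remains to find its behaviour at infinity.

We have $a(z)=\frac\gamma2z^{-1}+a_2z^{-2}+\cdots$ with $a_2=g^2(L+b_2/2)$. Put $w=z-\frac12$. Since $\sum u_j=0$,
\[
\log\frac{A(z)Q(z+1)}{w^LQ(z)}=\frac{\alpha}w+\Bigl(-\frac\alpha2+\frac L8+a_2\Bigr)\frac1{w^2}+O(w^{-3}),\qquad \alpha=S+\frac{L+\gamma}2.
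\]
Also $H(z)=w^{L-2}\bigl(1+\frac12w^{-2}\sum\delta_k^2+O(w^{-4})\bigr)$. Consequently
\[
\varphi(z)+\varphi(1-z)=2w^2+\alpha^2-\alpha+\frac L4+2a_2-\sum_{k\in\KK}\delta_k^2+O(w^{-1}).
\]
As $\alpha^2-\alpha=N^2-\frac14$, Liouville's theorem gives (\ref{sum}).
\end{proof}

\section{Auxiliary results on holomorphic functions}

We shall use three standard facts. Here $\Delta F(z)=F(z+1)-F(z)$.

\begin{enumerate}
\item[(i)] (Newton's interpolation formula.) Let $T\ge1$ and $|z|\le1$, and let $F$ be holomorphic on the set $\Omega_n$ of points at distance at most $1$ from $[n,n+T]$. Then
\[
F(n+z)-\sum_{j=0}^T\binom zj\Delta^jF(n)\ll_T\max_{\Omega_n}|F^{(T+1)}|.
\]

\item[(ii)] (Markov's inequality.) A polynomial $p$ of degree at most $n$ satisfies $\max_{[-1,1]}|p'|\le n^2\max_{[-1,1]}|p|$.

\item[(iii)] Cauchy's inequalities and the Schwarz lemma hold for bounded holomorphic maps between balls of complex Banach spaces, and uniform limits of such maps are holomorphic.
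\end{enumerate}

Our first lemma is a higher-order version of Gauss's limit formula for the gamma function. Formulae of this type are studied in \cite{MZ}. For $|z|\le1$ put
\[
\Sigma_{T,n}h(z)=\sum_{j=1}^T\binom zj\Delta^{j-1}h(n)-\sum_{j=0}^{n-1}\bigl(h(z+j)-h(j)\bigr).
\]
This expression involves only the two sequences $h(j)$ and $h(z+j)$, $j\ge0$.

\begin{lemma}\label{l31}
{\rm(a)} If $h=\Delta F$ and $F$ is holomorphic on $\Omega_n$, then
\[
F(z)-F(0)-\Sigma_{T,n}h(z)\ll_T\max_{\Omega_n}|F^{(T+1)}|.
\]
{\rm(b)} Suppose that $h(w)$ is holomorphic and $|h(w)|\le C|w|^e$ for $|w|>R_0$, where $0\le e<T$. Then $\Sigma h(z)=\lim_{n\to\infty}\Sigma_{T,n}h(z)$ exists and does not depend on $T>e$. For $n\ge2R_0+4$,
\[
\Sigma h(z)-\Sigma_{T,n}h(z)\ll_{T,e}Cn^{e-T}.
\]
\end{lemma}

\begin{proof}
In (a) the second sum telescopes to $F(n+z)-F(n)-F(z)+F(0)$, and we apply (i). In (b), by (i) and Cauchy's inequalities,
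\[
\Sigma_{T,n+1}h(z)-\Sigma_{T,n}h(z)=\sum_{j=0}^T\binom zj\Delta^jh(n)-h(n+z)\ll Cn^{e-T-1}.
\]
Finally, $\Sigma_{T+1,n}h-\Sigma_{T,n}h=\binom z{T+1}\Delta^Th(n)$ tends to $0$.
\end{proof}

\begin{lemma}\label{l32}
Let $\UU$ be an open subset of a complex Banach space $\BB$, and let $\xi_0\in\UU$. Let $\Phi(\xi,\bt)\in\BB$ be bounded and holomorphic for $\xi\in\UU$ and $\bt$ near $0\in\mathbb C^m$, with $\Phi(\xi,0)=\xi_0$ for all $\xi$. Then there is a map $\Xi(\bt)$, holomorphic near $0$, such that $\Xi(0)=\xi_0$ and $\Xi(\bt)=\Phi(\Xi(\bt),\bt)$. Moreover,
\[
\|\xi-\Xi(\bt)\|\le2\,\|\xi-\Phi(\xi,\bt)\|
\]
whenever $\xi\in\UU$ and both $|\bt|$ and the right-hand side are small enough.
\end{lemma}

\begin{proof}
By (iii), $\Phi(\xi,\bt)-\xi_0\ll|\bt|$ uniformly on $\UU$. So for small $\bt$ the map $\Phi(\cdot,\bt)$ sends a fixed closed ball about $\xi_0$ into itself, and has Lipschitz constant at most $\frac12$ on it. The iterates of $\xi_0$ converge uniformly to $\Xi(\bt)$. Any $\xi$ as in the last assertion lies in this ball, which gives the inequality.
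\end{proof}

\begin{lemma}\label{l33}
Let $D(g)$ be holomorphic with $|D|\le1$ in $|g|<\rho$, and let $|D|\le\eta<\frac12$ on $(-\rho,\rho)$. Then
\[
D^{(n)}(0)\ll_n\eta\,\rho^{-n}\bigl(\log(1/\eta)\bigr)^{2n}.
\]
\end{lemma}

\begin{proof}
The Taylor polynomial of $D$ of degree $n+\lceil\log_2(1/\eta)\rceil$ is at most $2\eta$ in absolute value on $[-\rho/2,\rho/2]$. Apply (ii) to it $n$ times.
\end{proof}

\section{New estimates for Bethe roots}

From now on $L$ and $\KK$ are fixed and $S$ is sufficiently large. Implied constants never depend on $S$ or $g$. For real $u_1,\dots,u_S$ and $x\ge1$ we put
\[
P(x)=\sum_{j=1}^S\frac x{x^2+u_j^2}.
\]

\begin{lemma}\label{l41}
The system \eqref{oneloop} has exactly one real solution. It is symmetric and non-degenerate, and it satisfies
\[
P(x)\ll\log S\ \ (x\ge1),\quad P(1)\gg\log S,\quad P(1+|u_j|)\gg1,\quad \sum_{j=1}^S\frac1{1+|u_j|}\ll\log^2S.
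\]
\end{lemma}

\begin{proof}
We use the convexity argument of Yang and Yang \cite{YY}. Let $Y(u)=\int_0^u\arctan s\,ds$. The solutions of (\ref{oneloop}) are the critical points of
\[
2\sum_{j<l}Y(u_j-u_l)+\sum_j\bigl(L\,Y(2u_j)-2\pi n_ju_j\bigr),
\]
whose Hessian is positive definite. We have
\[
Y(u)=\frac\pi2|u|+O(\log(2+|u|)),\qquad \sum_{j<l}|u_j-u_l|\ge2\sum_j\Bigl(j-\frac{S+1}2\Bigr)u_j,
\]
and $|n_j-j+\frac{S+1}2|\le\frac{L-2}2$. So, up to logarithmic terms, this function is at least $2\pi\sum|u_j|$. It therefore has exactly one critical point, which is symmetric because $n_{S+1-j}=-n_j$.

The function $Z$ is odd and increases from $-\pi(S+L)$ to $\pi(S+L)$. Hence the numbers $\delta_k$ of Lemma \ref{l22} exist. There is also a $\delta$ with $Z(\delta)=\pi(S+L-1)$, and it exceeds all $|u_j|$ and $|\delta_k|$. For $g=0$ we have $A(z)=z^L$ and $\tau=0$. By Lemma \ref{l21}, both sides of (\ref{sum}) vanish at $\frac12-i\delta$. Thus $2\delta^2+\sum\delta_k^2=N^2+\frac{L-1}4$, so that $\delta\asymp S$, and
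\[
\varphi(z)+\varphi(1-z)=2\bigl(z-\tfrac12\bigr)^2+2\delta^2.
\]
For real $x\ge1$ we have $0<Q(x-1)\le Q(x+1)$, whence $0\le\varphi(1-x)\le\varphi(x)$. It follows that
\begin{equation}\label{ratio}
\frac{Q(x+1)}{Q(x)}\asymp\frac{H(x)}{x^L}\,(x^2+S^2).
\end{equation}
On the other hand,
\begin{equation}\label{logratio}
\log\frac{Q(x+1)}{Q(x)}=\frac12\sum_{j=1}^S\log\Bigl(1+\frac{2x}{(x-\frac12)^2+u_j^2}\Bigr)\asymp P(x).
\end{equation}

Since $H(1)\ge2^{2-L}$, these two formulae give $P(1)\gg\log S$. Hence $Z'(u)\gg\log S$ for $|u|\le1$, and $\delta_k\ll1/\log S$. Now the right-hand side of (\ref{ratio}) is $\asymp1+S^2/x^2$. By (\ref{logratio}), $P(x)\ll\log S$ for all $x\ge1$, and $P(x)\gg1$ for $1\le x\le c_0S$ with a small $c_0>0$. For $c_0S\le x\le1+\delta$ each of the $S$ terms of $P(x)$ is $\gg1/S$, so again $P(x)\gg1$. The last estimate follows by summing $P(x)$ over the powers of $2$ up to $1+\delta$.
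\end{proof}

\begin{theorem}\label{t41}
The power series solution of \eqref{bethe} converges in the disc $|g|<(\log S)^{-2}$. In this disc it is symmetric, it satisfies $Z(u_j)=2\pi n_j$, and $\gamma\ll(\log S)^{-2}$. For real $g$ the roots are real, the hypotheses of Lemma \ref{l22} hold, and
\begin{equation}\label{apriori}
P(x)\ll\log S\quad(x\ge1),\qquad\quad \delta_k\ll\frac1{\log S}\quad(k\in\KK).
\end{equation}
\end{theorem}

\begin{proof}
Denote the solution of Lemma \ref{l41} by $u^0$, and the Jacobian matrix of (\ref{oneloop}) at $u^0$ by $\mathbf D$. Let $V\subset\mathbb C^S$ be the space of symmetric families; it is preserved by $\mathbf D$. As in the theory of self-concordant functions \cite{NN}, we use the norm defined by $\mathbf D$:
\[
\|v\|^2=\sum_{j<l}\frac{2|v_j-v_l|^2}{1+(u^0_j-u^0_l)^2}+\sum_j\frac{4L|v_j|^2}{1+4(u^0_j)^2}.
\]
For $e\in V$, the norm $\|\mathbf D^{-1}e\|$ is the maximum of $|\sum w_je_j|$ over $w\in V$ with $\|w\|=1$.

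Let $w\in V$ and $u_j^0,u_l^0>0$. We have $2|w_j|^2\le|w_j-w_l|^2+|w_j-w_{S+1-l}|^2$. Dividing by $1+(u_j^0+u_l^0)^2$ and summing, we get
\[
\sum_j|w_j|^2\,\frac{P(1+|u_j^0|)}{1+|u_j^0|}\ll\|w\|^2.
\]
By Lemma \ref{l41} and the Cauchy--Schwarz inequality,
\begin{equation}\label{dual}
\sum_j\frac{|w_j|}{1+|u_j^0|}\ll\|w\|\log S.
\end{equation}

Put $u=u^0+v$, where $v\in V$ and $\|v\|$ is less than a small constant. Then
\[
|v_j-v_l|\le\|v\|(1+|u^0_j-u^0_l|),\qquad |v_j|\le\|v\|(1+|u_j^0|).
\]
In particular $|z_j|\ge\frac14$ and $|z_j|\asymp1+|u_j^0|$. The equations $Z(u_j)=2\pi n_j$ take the form
\[
\mathbf Dv+E(v)+\Psi(v,g)=0,
\]
where $E(v)\in V$ is the non-linear part of (\ref{oneloop}) and $\Psi_j=i(a(z_j)-a(1-z_j))$.

For real $s$ and $|s'|\le(1+|s|)/4$ we have
\[
\arctan(s+s')-\arctan s-\frac{s'}{1+s^2}\ll\frac{|s'|^2}{(1+|s|)^3}.
\]
Pairing the terms $(j,l)$ and $(l,j)$, we find that $\sum w_jE_j(v)\ll\|w\|\,\|v\|^2$. Next, by (\ref{mubound}) and Lemma \ref{l41},
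\begin{equation}\label{abound}
a(z)\ll\frac{|g|^2\log^2S}{|z|}\qquad\bigl(|z|\ge\tfrac14\bigr).
\end{equation}
Together with (\ref{dual}) this gives $\sum w_j\Psi_j\ll\|w\|\,|g|^2\log^3S$.

Thus the holomorphic map $v\mapsto-\mathbf D^{-1}(E(v)+\Psi(v,g))$ has norm $O(\|v\|^2+1/\log S)$. For a small fixed $\eta$ and large $S$, it sends the ball of radius $2\eta$ into the ball of radius $\eta/2$. By (iii) it is a contraction of the ball of radius $\eta$. Its fixed point is holomorphic in $g$, is real for real $g$, and vanishes at $g=0$. By Lemma~\ref{l21} it gives the required solution, and the bound for $\gamma=4g\mu_1$ follows from (\ref{mubound}).

Let $g$ be real. Since $1+|u_j|\asymp1+|u_j^0|$, the bounds $P(x)\ll\log S$ and $P(1)\gg\log S$ remain true. By (\ref{abound}), the derivative of the last term in (\ref{Z}) is $O\bigl((1+u^2)^{-1}(\log S)^{-2}\bigr)$. Hence $Z$ is odd and increasing, with $Z'(u)\gg\log S$ for $|u|\le1$. This gives the numbers $\delta_k$ and the bound for them.
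\end{proof}

\section{Results on the large spin expansion}

We can now state the main results. Since $N=S+\frac{L-1}2+O(g^2)$, a holomorphic function of $N$ is again a power series in $g^2$, and expressions involving $N$ are understood in this way.

\begin{theorem}\label{t51}
Let $L\ge2$, and let $\KK=-\KK$ be a set of $L-2$ hole numbers. There exist series
\[
F_r(g,\lambda)=\sum_{\ell\ge1}F_{r,\ell}(\lambda)\,g^{2\ell},\qquad r=0,1,2,\dots,
\]
with coefficients $F_{r,\ell}$ meromorphic at $\lambda=\infty$, which have the following property. For all $M\ge0$ and $\ell\ge1$, the coefficient of $g^{2\ell}$ in
\[
\gamma-\sum_{r=0}^M\frac{F_r(g,\log N)}{N^{2r}},\qquad N=S+\frac{L-1+\gamma}2,
\]
is $O(S^{-2M-1})$ as $S\to\infty$ through even integers.
\end{theorem}

To describe $F_0$, let $b(\mu)$ be the linear map defined by (\ref{mub}). Consider the operator
\[
(\mathbf M\mu)_n=\mu_n+n\sum_{m\ge1}I_{nm}\,b_m(\mu)
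\]
on the space $\ell^\infty$ of bounded sequences. It is holomorphic in $g$ and is the identity at $g=0$, so it is invertible for small $g$. For small $\boldsymbol\delta=(\delta_k)_{k\in\KK}$ define $s(\boldsymbol\delta)\in\ell^\infty$ by
\[
s_n(\boldsymbol\delta)=\int_0^\infty\Bigl(\frac{nJ_n(2gt)}t\Bigl(LJ_0(2gt)-e^{t/2}\sum_{k\in\KK}\cos\delta_kt\Bigr)-2g\,\delta_{n1}\Bigr)\frac{dt}{e^t-1}.
\]
The function $B_L(g)=4g\,(\mathbf M^{-1}s(\mathbf 0))_1$ depends on $L$ but not on $\KK$.

\begin{theorem}\label{t52}
Let $f(g)$ be defined by the Beisert--Eden--Staudacher equation \eqref{bes}. Then
\[
F_0(g,\lambda)=f(g)(\lambda+\gamma_E)+B_L(g)+\lambda^{-2}\,C_{\KK}(g,1/\lambda),
\]
where $C_\KK$ is holomorphic near $(0,0)$ and $C_\KK(g,0)=7\pi^2\zeta(3)\,g^2\sum_{k\in\KK}k^2+O(g^4)$.
\end{theorem}

\begin{corollary}\label{c51}
Let $f_\ell$ and $B_{L,\ell}$ be the coefficients of $g^{2\ell}$ in $f$ and $B_L$. Then, for every $\ell\ge1$,
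\[
\gamma_{2\ell}(S)=f_\ell\,(\log S+\gamma_E)+B_{L,\ell}+O\bigl((\log S)^{-2}\bigr).
\]
Moreover, put $N_0=S+\frac{L-1}2$ and evaluate $F_0$ at $\lambda=\log N_0$. Then, for every $\eta>0$ and coefficientwise in $g$,
\[
\gamma=F_0+\frac1{2N_0}\,F_0\,\frac{\partial F_0}{\partial\lambda}+O(S^{-2+\eta}).
\]
\end{corollary}

\begin{proof}
By Theorem \ref{t41} and Cauchy's inequalities, $\gamma_{2\ell}(S)\ll(\log S)^{4\ell}$. Hence $\log N=\log N_0+\gamma/(2N_0)+O(S^{-2+\eta})$ coefficientwise. The second formula now follows from Theorem \ref{t51} with $M=1$, and the first from Theorem \ref{t52}.
\end{proof}

The second formula contains the Moch--Vermaseren--Vogt relation: the coefficient of $(\log S)/S$ in $\gamma$ is $f(g)^2/2$, for every twist.

\section{A closed system for the Baxter polynomial}

Consider the solution of Theorem \ref{t41} for real $g$ with $|g|<(\log S)^{-2}$. Put $\lambda=\log N$ and introduce the parameters
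\begin{equation}\label{param}
\bt=(G,\eps,\nu)=\bigl(g\lambda,\ \lambda^{-1},\ \lambda^LN^{-2}\bigr).
\end{equation}
They tend to $0$ as $S\to\infty$, uniformly in $g$. We have $g=\eps G$, and we write $\kappa=\eps^L\nu=N^{-2}$.

Let $\Lambda(z)=\log Q(1+z)$ for $\operatorname{Re}z>-\frac12$, with the branch that is real on the real axis. Our unknowns are
\[
p_\sigma(\zeta)=\Lambda(\sigma+\eps\zeta)-\Lambda(\sigma)\quad\bigl(\sigma=0,\tfrac12\bigr),\qquad\quad d_k=\lambda\delta_k\quad(k\in\KK).
\]
By (\ref{apriori}) we can fix $R\ge4$ such that $|d_k|<R/2$ and $\pi|k|<R$ for all $k\in\KK$. Let $\BB$ be the Banach space of triples $\xi=(p_0,p_{1/2},d)$, where the $p_\sigma$ are continuous on $|\zeta|\le R$ and holomorphic inside, and $d\in\mathbb C^\KK$ satisfies $d_{-k}=-d_k$. We use the maximum norm.

Near the segment $[0,\frac12]$ we have
\[
\Lambda'(z)=\sum_j\frac{z+\frac12}{(z+\frac12)^2+u_j^2}\ll P(1)\ll\log S.
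\]
So the $p_\sigma$ are bounded, uniformly in $S$ and $g$. We may therefore fix $R'>2R$ such that our triple lies in
\[
\UU=\bigl\{\xi\in\BB:\ \|p_0\|<R',\ \|p_{1/2}\|<R',\ |d_k|<R/2\bigr\}.
\]
This set also contains $\xi_0=\bigl(2\zeta,\,2\zeta,\,(\pi k/2)_{k\in\KK}\bigr)$.

\begin{theorem}\label{t61}
For every $M\ge1$ there is a map $\Phi_M(\xi,\bt)\in\BB$, bounded and holomorphic for $\xi\in\UU$ and $\bt$ near $0\in\mathbb C^3$, and independent of $S$, such that:
\begin{enumerate}
\item[(a)] $\Phi_M(\xi,0)=\xi_0$, and $\Phi_M$ is even in $G$;
\item[(b)] $\Phi_{M+1}-\Phi_M\ll|\nu|^{M+1}$;
\item[(c)] the triple $\xi$ and the parameters \eqref{param} of the Bethe solution satisfy $\xi=\Phi_M(\xi,\bt)+O(S^{-M})$, uniformly for real $g$ with $|g|<(\log S)^{-2}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Call a quantity attached to the Bethe solution \emph{admissible} if it is the value at $(\xi,\bt)$ of a bounded holomorphic function on the product of $\UU$ and a neighbourhood of $0$, this function being independent of $S$. For quantities depending on $z$ or $\zeta$ we use the supremum norm on the region indicated. We shall express the objects of Lemma \ref{l22} by formulae that make sense for arbitrary $(\xi,\bt)$. These formulae define the holomorphic extensions.

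\smallskip
\emph{Step 1: the coefficients.} By (\ref{mucont}) and the identity $y(\eps\zeta;g)=y(\zeta;G)$,
\begin{equation}\label{mup}
\mu_n=\frac1{2\pi i}\oint_{|\zeta|=1}y(\zeta;G)^n\,p_0'(-\zeta)\,d\zeta.
\end{equation}
So $\mu_n$ and $b_n$ are admissible, and they are $O((2|G|)^n)$ uniformly in $n$. By (\ref{aA}), $z\,a(z)$ is admissible for $|z|>\frac14$, and $a(\eps\zeta)$ is admissible for $|\zeta|>\frac12$. Both are even in $G$, because $\mu_n$, $b_n$ and $y^n$ have the parity of $n$. The numbers $h_k=\frac12-i\eps d_k$ and the constant (\ref{c}) are admissible too.

Since $Q(z)=Q(1-z)$, in the annulus $\frac12<|\zeta|\le R$ we have
\[
\varphi(\eps\zeta)=\frac{(\eps\zeta)^L}{H(\eps\zeta)}\exp\bigl(a(\eps\zeta)+p_0(\zeta)-p_0(-\zeta)\bigr).
\]
This function is admissible. Hence so are its regular part $\varphi_+(\eps\zeta)$ for $|\zeta|\le R$, and
\[
\tau(z)=\frac1{2\pi i}\oint_{|\zeta|=1}\frac{\varphi(\eps\zeta)\,\eps\,d\zeta}{z-\eps\zeta}\qquad\bigl(|z|>\tfrac14\bigr).
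\]
It follows that $z^{-2}W(z)$ is admissible for $|z|,|z-1|>\frac14$, and that $z^{-4}\Pi(z)$ is admissible for $|z|>\frac34$.

\smallskip
\emph{Step 2: the initial values.} From now on $z=\sigma+\eps\zeta$, where $\sigma\in\{0,\frac12\}$ and $|\zeta|\le R$. We claim that
\[
\omega:=\varphi(1+z)-N^2=W(1+z)-\varphi(-z)
\]
is admissible. For $\sigma=0$ the singular parts cancel, and
\[
\omega=2\bigl(z+\tfrac12\bigr)^2+c+\tau(1+z)-\varphi_+(-z).
\]
Let $\sigma=\frac12$. Then $\varphi(-z)=\frac{A(-z)}{H(-z)}\cdot\frac{Q(z)}{Q(z+1)}$ and $H(z)=\eps^{L-2}\prod_k(\zeta+id_k)$. By (\ref{sum}) and (\ref{sum2}),
\[
\frac{Q(z)}{Q(z+1)}=\frac{\nu\eps^2}{1+\kappa W(z)}\cdot
\frac{A(z)+(-1)^LA(1-z)\exp\bigl(p_{1/2}(-\zeta)-p_{1/2}(\zeta)\bigr)}{\prod_{k\in\KK}(\zeta+id_k)}.
\]
For the Bethe solution the last numerator is divisible by the denominator. For general $(\xi,\bt)$ we take the quotient in the division with remainder by this monic polynomial. Its zeros lie in $|\zeta|<R/2$, so the quotient is bounded on $|\zeta|\le R$ and depends holomorphically on $(\xi,\bt)$. This proves the claim.

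\smallskip
\emph{Step 3: the continued fraction.} Put $U_j=\kappa\,\varphi(z+j)$ for $j\ge1$. By (\ref{sum}) and (\ref{prod}),
\begin{equation}\label{cf}
U_1=1+\kappa\omega,\qquad U_{j+1}=1+\kappa W(z+j+1)-\frac{\kappa^2\,\Pi(z+j)}{U_j}.
\end{equation}
For a moment regard $\kappa$ in (\ref{cf}) as an independent variable, keeping $\omega$, $W$ and $\Pi$ fixed. If $|\kappa|\le c_1j^{-2}$ with a small constant $c_1$, then by induction $|U_l-1|\le\frac12$ for all $l\le j$. Cauchy's inequalities now give
\begin{equation}\label{logU}
\log U_j=\sum_{r=1}^M\kappa^r\,e_{r,j}+O\bigl((|\kappa|j^2)^{M+1}\bigr)\qquad\bigl(|\kappa|\le\tfrac12c_1j^{-2}\bigr).
\end{equation}
Each $e_{r,j}$ is a polynomial in $\omega$ and in values of $W$ and $\Pi$, so it is admissible.

Every step of (\ref{cf}) multiplies the influence of the earlier terms by $\kappa^2$. Hence for $j>r$ we have $e_{r,j}=e_r(z+j)$, where $e_r(w)$ is a universal polynomial in $W(w-l)$ and $\Pi(w-l)$, $0\le l\le r$. This polynomial is homogeneous of degree $r$ if $W$ has degree $1$ and $\Pi$ has degree $2$. Thus $w^{-2r}e_r(w)$ is admissible for $|w|>r+2$.

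We apply Lemma \ref{l31}(b) to the function whose value at $z+j$ is $e_{r,j+1}$, $j\ge0$. (Its values at the integers are those for $\sigma=\zeta=0$.) Denote the limit by $\Theta_r(\sigma,\zeta)$. The convergence is uniform, so $\Theta_r$ is admissible. It does not depend on $M$.

\smallskip
\emph{Step 4: summation.} For $\operatorname{Re}w>-\frac14$ define
\begin{equation}\label{Theta}
\Theta(w)=\sum_{k\in\KK}\log\frac{\Gamma(1+w-h_k)}{\Gamma(1-h_k)}-L\log\Gamma(1+w)+\sum_{j\ge1}\bigl(a(w+j)-a(j)\bigr).
\end{equation}
Then $\Theta(z)$ is admissible, $\Theta(0)=0$, and $\Delta\Theta(w)=\log\bigl(H(1+w)/A(1+w)\bigr)$. So the function $F(w)=\Lambda(w)-2\lambda w-\Theta(w)$ satisfies
\[
\Delta F(z+j)=\log U_{j+1}.
\]
The branches agree because both sides are real for real $z$.

Take $T=2M+1$ and $n=\lfloor S^{1/2}\rfloor$. On $\Omega_n$ we have, by (\ref{apriori}),
\[
F^{(T+1)}\ll\sum_j(n^2+u_j^2)^{-(T+1)/2}+n^{-T}\ll n^{-T}\log S\ll S^{-M}.
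\]
We apply Lemma \ref{l31}(a) and insert (\ref{logU}). The remainders in (\ref{logU}) contribute $O(n(\kappa n^2)^{M+1})$. By Lemma \ref{l31}(b), replacing the $r$th finite sum by its limit costs $O(\kappa^rn^{2r-T})$. Both errors are $O(S^{-M})$. Therefore
\begin{equation}\label{Lam}
\Lambda(z)-\Lambda(0)=2\lambda z+\Theta(z)+\sum_{r=1}^M\kappa^r\Theta_r(\sigma,\zeta)+O(S^{-M}).
\end{equation}
Subtracting the same formula at $\zeta=0$, we obtain
\begin{equation}\label{peq}
p_\sigma(\zeta)=2\zeta+\rho_\sigma(\zeta)+O(S^{-M}),
\end{equation}
where
\[
\rho_\sigma(\zeta)=\Theta(\sigma+\eps\zeta)-\Theta(\sigma)+\sum_{r=1}^M\kappa^r\bigl(\Theta_r(\sigma,\zeta)-\Theta_r(\sigma,0)\bigr).
\]

\smallskip
\emph{Step 5: the holes.} For real $u$, the first term of (\ref{Z}) equals $i\bigl(\Lambda(\frac12-iu)-\Lambda(\frac12+iu)\bigr)$. By (\ref{peq}), the equation $Z(\eps d_k)=2\pi k$ becomes
\begin{equation}\label{deq}
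\begin{split}
d_k=\frac{\pi k}2&-\frac L2\arctan2\eps d_k-\frac i4\Bigl(a\bigl(\tfrac12-i\eps d_k\bigr)-a\bigl(\tfrac12+i\eps d_k\bigr)\Bigr)\\
&-\frac i4\bigl(\rho_{1/2}(-id_k)-\rho_{1/2}(id_k)\bigr)+O(S^{-M}).
\end{split}
\end{equation}

Let $\Phi_M$ be given by the right-hand sides of (\ref{peq}) and (\ref{deq}) without the error terms. The right-hand side of (\ref{deq}) changes sign with $k$, so $\Phi_M$ takes values in $\BB$. We have just proved (c). At $\eps=0$ we have $\rho_\sigma=0$, and $G$ enters only through $a$ and $c$, which are even in $G$. This gives (a). Finally, $\Phi_{M+1}$ differs from $\Phi_M$ only by the terms with $\kappa^{M+1}$, which gives (b).
\end{proof}

\begin{remark}
The first correction can be compared with (\ref{harm}). Let $g=0$ and $L\in\{2,3\}$, so that $c=\frac{L-1}4$ and $\tau=0$. Since $\Delta(\frac23z^3)=2(z+\frac12)^2+\frac16$, we find $\Theta_1=(c-\frac16)z+O(z^2)$ near $z=0$. As $\gamma_2=4\Lambda'(0)$, formula (\ref{Lam}) yields
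\[
\gamma_2(S)=8\bigl(\log N_0+\gamma_E-(L-2)\log2\bigr)+\frac{3L-5}{3N_0^2}+\cdots.
\]
This agrees with the classical expansion $\sum_{k\le n}1/k=\log(n+\frac12)+\gamma_E+\frac1{24}(n+\frac12)^{-2}+\cdots$.
\end{remark}

\section{Proofs of Theorems \ref{t51} and \ref{t52}}

\noindent{\bf Proof of Theorem \ref{t51}.}
Let $\Xi_M(\bt)$ be the fixed point of $\Phi_M$ given by Lemma \ref{l32}. Substitute it into (\ref{mup}) and put $\Gamma_M(\bt)=4\eps G\mu_1$. This function is holomorphic near $0$, is even in $G$, and vanishes at $G=0$. By Theorem \ref{t61}(b) and Lemma \ref{l32}, $\Gamma_{M+1}-\Gamma_M\ll|\nu|^{M+1}$. Hence the coefficient $c_r(G,\eps)$ of $\nu^r$ in $\Gamma_M$ is the same for all $M\ge\max(r,1)$. Define
\[
F_r(g,\lambda)=\lambda^{rL}\,c_r(g\lambda,1/\lambda).
\]
This is a series in $g^2$ without constant term, and its coefficients are meromorphic at $\lambda=\infty$.

Now fix $M\ge0$ and consider
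\[
D(g)=\gamma-\sum_{r=0}^M\frac{F_r(g,\log N)}{N^{2r}}=\gamma-\sum_{r=0}^Mc_r(G,\eps)\,\nu^r.
\]
By Theorem \ref{t41}, the quantity $\gamma$ and the parameters (\ref{param}) are holomorphic functions of $g$ in the complex disc $|g|<(\log S)^{-2}$, and they tend to $0$ uniformly there. So $D$ is holomorphic in this disc, and $|D|\le1$ for large $S$.

For real $g$, Theorem \ref{t61}(c) and Lemma \ref{l32} give $\gamma=\Gamma_{2M+2}(\bt)+O(S^{-2M-2})$. Therefore
\[
D(g)\ll S^{-2M-2}+|\nu|^{M+1}\ll S^{-2M-2}(\log S)^{L(M+1)}
\]
on the real diameter of the disc. By Lemma \ref{l33}, each fixed Taylor coefficient of $D$ is bounded by $S^{-2M-2}$ times a power of $\log S$. In particular it is $O(S^{-2M-1})$. \qed

\medskip
\noindent{\bf Proof of Theorem \ref{t52}.}
By definition $F_0=4g\mu_1$, where $\mu$ comes from the fixed point at $\nu=0$. Let $\eps\ne0$ and $\lambda=1/\eps$. At this fixed point $p_0(\zeta)=2\lambda z+\Theta(z)$ with $z=\eps\zeta$.

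We differentiate (\ref{Theta}) and use (\ref{laplace}) together with
\[
\frac{\Gamma'}{\Gamma}(1+z)=-\gamma_E+\int_0^\infty\frac{1-e^{-zt}}{e^t-1}\,dt.
\]
For small $z$ this gives
\[
\Theta'(z)=2\gamma_E+\int_0^\infty\Bigl(\Bigl(LJ_0(2gt)-e^{t/2}\sum_{k\in\KK}\cos\eps d_kt-\sum_{m\ge1}b_mJ_m(2gt)\Bigr)e^{-zt}-2\Bigr)\frac{dt}{e^t-1}.
\]
Inserting this into (\ref{mup}) and applying (\ref{inverse}), we obtain
\begin{equation}\label{lin}
\mathbf M\mu=2g(\lambda+\gamma_E)\,\mathbf e+s(\eps d),\qquad \mathbf e=(1,0,0,\dots).
\end{equation}
In addition, $d$ satisfies (\ref{deq}) with $\kappa=0$ and without the error term.

We now regard these equations as a fixed point problem for $(\eps\mu,d)$, with $\eps\mu\in\ell^\infty$ and with parameters $(g,\eps)$. Equation (\ref{lin}) reads
\[
\eps\mu=\mathbf M^{-1}\bigl(2g(1+\eps\gamma_E)\mathbf e+\eps\,s(\eps d)\bigr).
\]
In (\ref{deq}) the sequence $\mu$ enters only through the function
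\[
\eps^{-1}\sum_{n\ge1}\frac{b_n(\eps\mu)}n\,y(w)^n,
\]
and only through the differences of its values at $w=j+\frac12\mp i\eps d_k$, $j\ge0$. In these differences the factor $\eps^{-1}$ cancels, and they are $O(|g|(1+j)^{-2})$. So the right-hand sides of both equations are bounded and holomorphic for small $(g,\eps)$. At $g=\eps=0$ they reduce to the constants $0$ and $\pi k/2$. By Lemma \ref{l32}, $d$ is a holomorphic function of $(g,\eps)$ near the origin, with $d_k(0,0)=\pi k/2$.

Since $s(\boldsymbol\delta)-s(\mathbf 0)$ vanishes to second order at $\boldsymbol\delta=\mathbf 0$, equation (\ref{lin}) gives
\[
F_0=4g\chi_1(\lambda+\gamma_E)+B_L(g)+\eps^2C_\KK(g,\eps),\qquad \chi:=2g\,\mathbf M^{-1}\mathbf e,
\]
with $C_\KK$ holomorphic near the origin. Its leading coefficient is found from
\[
\int_0^\infty\frac{t^2e^{t/2}}{e^t-1}\,dt=14\,\zeta(3).
\]

It remains to show that $4g\chi_1=f(g)$. Put
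\[
\sigma(t)=\frac1{8g^2(e^t-1)}\sum_{n\ge1}b_n(\chi)J_n(2gt).
\]
Then $16g^2\sigma(0)=2g\,b_1(\chi)=4g\chi_1$, and the equation $\mathbf M\chi=2g\mathbf e$ reads
\[
\chi_n=2g\,\delta_{n1}-8g^2n\int_0^\infty\sigma(t)J_n(2gt)\frac{dt}t.
\]
For a kernel $K_*$ write
\[
[K_*](t)=K_*(2gt,0)-4g^2\int_0^\infty K_*(2gt,2gt')\sigma(t')\,dt'.
\]
We have $K_0(t,0)=J_1(t)/t$ and $K_1(t,0)=0$. Therefore
\[
\sum_{n\ \mathrm{odd}}2\chi_nJ_n(2gt)=8g^2t\,[K_0](t),\qquad \sum_{n\ \mathrm{even}}2\chi_nJ_n(2gt)=8g^2t\,[K_1](t).
\]
By the first of these formulae, the remaining part of $\sum b_n(\chi)J_n(2gt)$ is
\[
\begin{split}
\sum_{n\ \mathrm{even}}8nJ_n(2gt)\sum_{m\ \mathrm{odd}}I_{nm}\chi_m
&=8g^2t\int_0^\infty K_1(2gt,2gs)\,\frac{8g^2s\,[K_0](s)}{e^s-1}\,ds\\
&=8g^2t\,[K_d](t).
\end{split}
\]
Adding the three formulae, we see that $\sigma$ satisfies (\ref{bes}). That equation has only one solution in power series in $g^2$, so $4g\chi_1=f(g)$. \qed

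\end{document}
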